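# An exact moment criterion for the uniqueness of unbounded graphons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a real graphon with all moments finite is determined by its homomorphism densities if and only if the joint law of its eigenfunctions is determined by its moments. The corresponding criterion is necessary and sufficient for countable families of kernels and for Hilbert space valued graphons. It is sufficient for all Banach space valued graphons. Consequently, the infinitely many Carleman conditions in Kunszenti-Kovács's uniqueness theorem can be replaced by a single condition on the degrees. The criterion also characterizes the graphons at which convergence of densities forces convergence in operator norm.

## 1. Introduction

### 1.1. Previous results

Let $Z$ be the dual of a separable real Banach space $\Phi$. A *$Z$-graphon* on a probability space $(\Omega,\pi)$ is a symmetric weak-\* measurable function $W:\Omega^2\to Z$ whose norm lies in $L^p$ for every $p<\infty$.

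Borgs, Chayes and Lovász [4] proved that homomorphism densities determine a bounded real graphon up to weak isomorphism. Kunszenti-Kovács [6] extended this to $Z$-graphons satisfying
$$\sum_{n\ge1}\|W\|_{2nk}^{-k}=\infty\qquad\text{for every }k\ge1, \tag{1}$$
and showed that some hypothesis is needed. Condition (1) fails as soon as $\|W\|_p$ grows like a positive power of $p$, so it excludes Gaussian and Poisson tails. To my knowledge, this remains the strongest general uniqueness theorem in this setting. The papers [7, 8] concern existence of limits.

There are three groups of related results.

- Bickel, Chen and Levina [2] identify a nonnegative $L^2$ kernel, with integral operator $T$, from tree densities. They assume that the joint law of $(T^m1)_{m\ge1}$ is moment determinate, that all eigenvalues are simple, and that no eigenfunction is orthogonal to the constants.
- Convergence of densities implies convergence in cut distance for uniformly bounded graphons [5]. The same holds for probability-graphons tested with bounded functions [1].
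- Bollobás and Riordan [3] consider kernels whose subgraph densities are all finite, and show that such a kernel need not lie in $L^2$.

### 1.2. Setting

All functions are real valued unless stated otherwise. Write $\mathbb L(\Omega)=\bigcap_{p<\infty}L^p(\Omega)$. This is a Fréchet algebra under the norms $\|\cdot\|_p$.

Fix a set of colours $I\subseteq\{1,2,\dots\}$. A **system** is a family $W=(W_c)_{c\in I}$ of symmetric measurable functions on $\Omega^2$ such that
$$t(F,W)=\int_{\Omega^{V(F)}}\prod_{uv\in E(F)}W_{c(uv)}(x_u,x_v)\,dx$$
converges absolutely for every finite edge-coloured simple graph $F$. It is an **$\mathbb L$-system** if every $W_c$ lies in $\mathbb L(\Omega^2)$. In that case densities of loopless multigraphs are also defined. A $Z$-graphon gives the $\mathbb L$-system $W_c=\langle\psi_c,W\rangle$, where $(\psi_c)$ has dense span in $\Phi$.

Two systems are *weakly isomorphic* if they agree almost everywhere with pull-backs of one system under measure-preserving maps. A system is *almost twin-free* if, outside a null set, no two distinct points $x,x'$ satisfy $W_c(x,\cdot)=W_c(x',\cdot)$ a.e. for all $c$. These are the notions used in [6].

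Let $T_c$ be the integral operator with kernel $W_c$. It maps $L^2$ continuously into $\mathbb L$ (Section 2). Define
$$\mathcal R=\text{the closure in }\mathbb L(\Omega)\text{ of the span of }\textstyle\bigcup_c T_cL^2 .$$
A **coordinate family** is a countable family in $\mathcal R$ whose span is dense in $\mathcal R$. There are two main examples:

- for a single kernel, orthonormal bases of all eigenspaces with nonzero eigenvalue;
- on $[0,1]$, the partial degrees $x\mapsto\int_0^rW_c(x,y)\,dy$, for $c\in I$ and rational $r\in[0,1]$.

A probability law on $\mathbb R^d$ or $\mathbb R^{\mathbb N}$ with all moments finite is *determinate* if no other law on that space has the same mixed moments.

Fix an arbitrary integer $g\ge3$. Let $\mathcal F_g$ consist of all edge-colourings of graphs obtained from finite multigraphs, loops allowed, by replacing each edge by a path of length at least $g$. These graphs are simple and have girth at least $g$.

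### 1.3. New results

**Theorem 1 (exact criterion).** For a system $W$, consider the following statements.

- **(D)** The joint law of one, equivalently every, coordinate family is determinate.
- **(U)** Every system $W'$ with $t(F,W')=t(F,W)$ for all $F\in\mathcal F_g$ is weakly isomorphic to $W$.
- **(C)** If systems $W^n$ on $(\Omega_n,\pi_n)$ satisfy $t(F,W^n)\to t(F,W)$ for all $F\in\mathcal F_g$, then there are couplings $\gamma_n$ of $\pi_n$ and $\pi$ such that, for every $c$, the difference of the pull-backs of $W_c^n$ and $W_c$ tends to $0$ in operator norm on $L^2(\gamma_n)$. In particular it tends to $0$ in cut norm.

Then (D) implies (U) and (C). If (D) holds and the two systems in (U) are almost twin-free and defined on Lebesgue spaces, they are isomorphic mod $0$.

For an $\mathbb L$-system, **(D), (U) and (C) are equivalent**. If they fail, there are continuum many pairwise not weakly isomorphic $\mathbb L$-systems with the same loopless multigraph densities as $W$.

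We can also describe all systems with given densities. A **moment map** is a linear map $J:\mathcal R\to\mathbb L(\Omega')$, for some probability space $\Omega'$, such that
$$\int Jh_1\cdots Jh_k=\int h_1\cdots h_k\qquad(k\ge1,\ h_i\in\mathcal R).$$
It extends to an isometry on the $L^2$-closure $H$ of $\mathcal R$. We set $J=0$ on $H^\perp$.

**Theorem 2 (all solutions).** If a system $W'$ has the same $\mathcal F_g$-densities as $W$, then its operators are $JT_cJ^*$ for a single moment map $J$. Conversely, if $W$ is an $\mathbb L$-system and $J$ is any moment map, then the operators $JT_cJ^*$ belong to an $\mathbb L$-system $W^J$ with the same loopless multigraph densities as $W$.

**Theorem 3 (tests for (D)).** Let $W$ be a system and put $\delta_c(x)=\int|W_c(x,y)|\,dy$. Then (D) holds if each colour $c$ satisfies one of the following:

- **(a)** $\sum_n\|\delta_c\|_{2n}^{-1}=\infty$, where $0^{-1}=\infty$;
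- **(b)** $W_c\ge0$ and the law of $\delta_c$ is determinate, which holds in particular if $\sum_n t(K_{1,n},W_c)^{-1/(2n)}=\infty$;
- **(c)** $W$ is an $\mathbb L$-system and the law of $W_c$ under $\pi\times\pi$ is determinate.

**Corollary 4 (Banach space valued graphons).** Both parts of the main theorem of [6] hold with (1) replaced by (D), and with test graphs restricted to $\mathcal F_g$. In particular they hold if
$$\sum_n\|\Delta\|_{2n}^{-1}=\infty,\qquad\text{where }\Delta(x)=\int\|W(x,y)\|_Z\,dy .$$
This follows from the single case $k=1$ of (1). If $Z$ is isomorphic to a Hilbert space, or if $\dim\mathcal R<\infty$, then (D) is also necessary for uniqueness among $Z$-graphons.

For example, $W(x,y)=w(x+y\bmod1)$ is determined by its densities for every $w\in\mathbb L([0,1])$, because $\delta$ is constant. This includes lognormal $w$, whose own law is indeterminate.

Section 8 shows that (b), (c) and the growth conditions are best possible of their kinds.

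One case is not settled here. For a general $Z$ and $\dim\mathcal R=\infty$, failure of (D) produces competing $\mathbb L$-systems, but I do not prove that they can be chosen to be $Z$-graphons.

### 1.4. Tools and credit

We use four classical facts.

- **(F1) Carleman's criteria** [11, Chs. 4, 8]. The law of $\xi$ is determinate if $\sum\|\xi\|_{2n}^{-1}=\infty$, or if $\xi\ge0$ and $\sum\|\xi\|_n^{-1/2}=\infty$. The second criterion is usually stated on $[0,\infty)$. To obtain determinacy on $\mathbb R$, apply it to $1+\xi$ and use that a law determinate on $[0,\infty)$ with no atom at $0$ is determinate on $\mathbb R$.
- **(F2) M. Riesz's theorem** [11, Ch. 6]. If $\rho$ is a determinate law on $\mathbb R$, polynomials are dense in $L^2(\rho)$.
- **(F3) Weyl's first fundamental theorem** [14]. On a finite direct sum of tensor powers of $\mathbb R^d$, every $O(d)$-invariant polynomial is a linear combination of *complete contractions*. These are obtained by taking a tensor product of copies of the components and summing over all indices in pairs. Since $O(d)$ is compact, invariant polynomials separate orbits.
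- **(F4) Rokhlin's theorem** [10]. An injective measure-preserving map between Lebesgue spaces is an isomorphism mod $0$.

Representing a bounded graphon by the law of its eigenfunctions appears in Szegedy [13]. Orthogonal invariant theory was applied to graph parameters in [12]. Spectral arguments with subdivided edges appear in [4, 6], and subdivided test graphs appear in [3]. Lemma 8(i) below is a form of Petersen's argument [9].

## 2. Preliminaries

For $0\le h\in L^2$ and an integer $p\ge1$, expanding the power and applying Cauchy–Schwarz on $\Omega^p$ gives
$$\int\Big(\int|W_c(x,y)|h(y)\,dy\Big)^p dx\le t(K_{2,p},|W_c|)^{1/2}\,\|h\|_2^p .$$
Thus $T_c:L^2\to L^p$ is bounded for every $p<\infty$. By duality, $T_c:L^q\to L^2$ is bounded for every $q>1$.

The kernel of $T_c^m$ lies in $\mathbb L(\Omega^2)$ for $m\ge2$. Indeed, its $p$-th absolute moment is at most the density in $|W_c|$ of $p$ internally disjoint paths of length $m$ with common ends. In particular $T_c^2$ is Hilbert–Schmidt, so the self-adjoint operator $T_c$ is compact. Hence $H$ is separable, and $H^\perp=\bigcap_c\ker T_c$.

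If the $L^2$-closed span of a sequence $(h_j)$ contains $H$, then $(T_ch_j)_{c,j}$ is a coordinate family. This justifies the examples in Section 1.2. The $h_j$ can always be chosen bounded.

Call a moment map *law-preserving* if $(Jh_1,\dots,Jh_k)$ always has the same law as $(h_1,\dots,h_k)$.

**Lemma 5.** Let $(f_i)$ be a coordinate family. Every family $(f_i')$ with the same mixed moments equals $(Jf_i)$ for a unique moment map $J$. This map is law-preserving if and only if $(f_i')$ and $(f_i)$ have the same law.

*Proof.* The map $\sum\alpha_if_i\mapsto\sum\alpha_if_i'$ preserves $L^p$ norms for even $p$. It is therefore well defined and extends continuously to $\mathcal R$. Equality of mixed moments and equality of joint laws both pass to limits in $\mathbb L$. ∎

So (D) says exactly that every moment map is law-preserving. In particular it does not depend on the coordinate family.

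## 3. Recovering mixed moments from densities

We write $f\otimes h$ both for the kernel $f(x)h(y)$ and for its operator. If $H$ is finite-dimensional, "$d\to\infty$" means $d=\dim H$.

**Proposition 6.** Suppose that $t(F,W^n)\to t(F,W)$ for all $F\in\mathcal F_g$, and let $T_{n,c}$ be the operators of $W^n$. Then there are an orthonormal coordinate family $(e_i)$ for $W$ and functions $e_i^n\in\mathbb L(\Omega_n)$ such that:

1. every mixed moment of $(e_i^n)_i$ converges to the corresponding moment of $(e_i)_i$;
2. for every $c$,
$$\lim_{d\to\infty}\limsup_{n\to\infty}\Big\|T_{n,c}-\sum_{i,j\le d}\langle e_i,T_ce_j\rangle\,e_i^n\otimes e_j^n\Big\|=0 .$$

If $W^n$ does not depend on $n$, the $e_i^n$ can be chosen independent of $n$.

*Proof.* The index $n=\infty$ refers to $W$ and is usually omitted.

**Step 1: one operator for all colours.** Let $K_{n,c}$ be the kernel of $T_{n,c}^{2g}$. For even $p$, the number $\|K_{n,c}\|_p^p$ is an $\mathcal F_g$-density. Hence $b_{c,p}=\sup_{n\le\infty}\|K_{n,c}\|_p$ is finite. Put
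$$a_c=\frac{2^{-c}}{1+b_{c,2c}},\qquad S_n=\sum_{c\in I}a_cT_{n,c}^{2g}. \tag{2}$$
The series of kernels converges in every $L^p$, uniformly in $n$. Also $\sup_n\|T_{n,c}\|\le b_{c,2}^{1/(2g)}$.

The operator $S$ is positive and Hilbert–Schmidt, with null space $H^\perp$. Let $(e_i)$ be an orthonormal eigenbasis of $S$ on $H$, with eigenvalues $\lambda_1\ge\lambda_2\ge\dots>0$. For $f\in L^q$ with $q>1$, the series $Sf=\sum a_cT_c^{2g}f$ converges in $\mathbb L$, so $Sf\in\mathcal R$. In particular $e_i\in\mathcal R$.

We check that $(e_i)$ is a coordinate family. A continuous functional on $\mathbb L$ is given by some $f\in L^q$ with $q>1$. Suppose it annihilates every $e_i$. Then $Sf\in H$ is orthogonal to every $e_i$, so $Sf=0$ and
$$0=\int f\,Sf=\sum_ca_c\|T_c^gf\|_2^2 .$$
Since $T_cf\in L^2$ and $T_c$ is self-adjoint, $T_c^gf=0$ implies $T_c^2f=0$. Therefore $\|T_cf\|_2^2=\int f\,T_c^2f=0$. So $f$ annihilates $\mathcal R$, and the Hahn–Banach theorem gives the claim.

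**Step 2: networks of operators.** Put $s_n(x)=S_n(x,\cdot)\in L^2(\Omega_n)$. The functions $x\mapsto\|s_n(x)\|_2$ are bounded in each $L^p$, uniformly in $n$.

Let $G$ be a finite directed multigraph, loops allowed, with a bounded operator $B_\ell$ on each edge $\ell$. Define
$$\tau_n(G,B)=\int\prod_{\ell=(u,v)}\langle s_n(x_u),B_\ell\,s_n(x_v)\rangle\,dx .$$
This is multilinear in the $B_\ell$, and
$$|\tau_n(G,B)|\le C_G\prod_\ell\|B_\ell\| \tag{3}$$
with $C_G$ independent of $n$. For a single loop, $\tau_n(G,B)=\operatorname{tr}(S_nBS_n)$.

Let $\mathfrak A$ be the set of operator families $(B_n)_{n\le\infty}$ with the following property. For every $\eta>0$ there is a noncommutative polynomial $q$ such that $\|B_n-q((T_{n,c})_c)\|<\eta$ for $n=\infty$ and for all large $n$. Then $\mathfrak A$ is an algebra. It contains $(S_n)$ and, by the Weierstrass theorem, $(\varphi(S_n))$ for every continuous $\varphi$.

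We claim that if every edge carries a family from $\mathfrak A$, then
$$\tau_n(G,B_n)\to\tau_\infty(G,B_\infty). \tag{4}$$
By (3) and multilinearity, we may assume that each edge carries a word in the $T_{n,c}$, possibly empty. By Hölder's inequality, replacing $S_n$ in the definition of $s_n$ by a long finite partial sum of (2) makes an error that is small uniformly in $n$. After this replacement, each edge contributes a linear combination of path integrals of length at least $4g$. By Fubini's theorem, $\tau_n$ becomes a fixed finite linear combination of $\mathcal F_g$-densities of $W^n$. This proves (4).

**Step 3: finite-dimensional matching.** Fix $\varepsilon>0$ that is not an eigenvalue of $S$. Let $P_n=1_{(\varepsilon,\infty)}(S_n)$, with range $E_n$. Let $Q_n$ be the inverse of $S_n$ on $E_n$, extended by zero on $E_n^\perp$.

Applying (4) to one loop gives $\operatorname{tr}\varphi(S_n)\to\operatorname{tr}\varphi(S)$ for every continuous $\varphi$ vanishing near $0$. Choose such a $\varphi\ge0$ that equals $1$ near $\varepsilon$ and vanishes on the spectrum of $S$. It follows that, for large $n$, $S_n$ has no eigenvalue in a fixed neighbourhood of $\varepsilon$. Hence $(P_n)$ and $(Q_n)$ belong to $\mathfrak A$, and $\dim E_n=\dim E_\infty=:r$ for large $n$.

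Write $T_{n,0}=S_n$. On $E_n$ consider the tensors
$$M_{n,k}=\int\big(Q_ns_n(x)\big)^{\otimes k}dx\quad(k\ge1),\qquad A_{n,c}=P_nT_{n,c}P_n\quad(c\in I\cup\{0\}).$$
For $h\in E_n$ we have $\langle Q_ns_n(x),h\rangle=(S_nQ_nh)(x)=h(x)$ a.e. Thus $M_{n,k}$ is the form $(h_1,\dots,h_k)\mapsto\int h_1\cdots h_k$.

Consider a complete contraction of these tensors. The copies of the matrices $A_{n,c}$ form chains. Each chain either closes up or joins two indices belonging to copies of the $M_{n,k}$. Regard a direct pairing of two such indices as an empty chain.

Let $G$ have the copies of the $M_{n,k}$ as vertices and the open chains as edges. Write $w_\ell$ for the matrix product along a chain $\ell$. The contraction equals
$$\tau_n\big(G,(Q_nw_\ell Q_n)_\ell\big)\prod_{\ell\text{ closed}}\operatorname{tr}\big(S_nQ_nw_\ell Q_nS_n\big).$$
By (4), it converges to the corresponding contraction for $W$.

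Fix $N$, and keep only the tensors with $k\le N$ and $c\le N$. In orthonormal bases they form vectors $v_n$ in a fixed representation of $O(r)$. For $n=\infty$ use the basis $e_1,\dots,e_r$. The sequence $(v_n)$ is bounded, because $\|v_n\|^2$ is a sum of complete contractions. By (F3), each of its limit points lies in the orbit of $v_\infty$.

We can therefore choose orthonormal bases $e_1^n,\dots,e_r^n$ of $E_n$ such that
$$\int e_{i_1}^n\cdots e_{i_k}^n\to\int e_{i_1}\cdots e_{i_k},\qquad\langle e_i^n,T_{n,c}e_j^n\rangle\to\langle e_i,T_ce_j\rangle \tag{5}$$
for $k\le N$, for $c\le N$ including $c=0$, and for all basis indices at most $r$.

**Step 4: removing the cutoffs.** Take non-eigenvalues $\varepsilon_m\downarrow0$ and $N=m$. Choose $n_1<n_2<\cdots$ such that, for the $m$-th choice of bases, all the finitely many errors in (5) are below $1/m$ when $n\ge n_m$. Use that choice for $n_m\le n<n_{m+1}$, and set any undefined $e_i^n$ equal to $0$. Now (5) holds for all indices, which proves assertion 1.

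If $W^n=W'$ for all $n$, Step 3 gives exact equality in (5) for each $m$. The case $c=0$ then shows that the $i$-th basis vector is a unit eigenvector of $S'$ with eigenvalue $\lambda_i$. That eigenspace is a finite-dimensional subspace of $\mathbb L(\Omega')$. Along a diagonal subsequence of $m$, each basis vector therefore converges in $\mathbb L(\Omega')$. The limits form one orthonormal family that satisfies all of (5) with equality.

To prove assertion 2, fix $d$. For large $n$ the functions $e_1^n,\dots,e_d^n$ are orthonormal. Let $\Pi_n$ project onto their span. By (4) and (5),
$$\|S_n-\Pi_nS_n\Pi_n\|_{HS}^2=\operatorname{tr}S_n^2-\sum_{i,j\le d}\langle e_i^n,S_ne_j^n\rangle^2\longrightarrow\sum_{i>d}\lambda_i^2 .$$
If $h$ is a unit vector with $\Pi_nh=0$, Jensen's inequality for the spectral measure of $T_{n,c}$ gives
$$a_c\|T_{n,c}h\|_2^{2g}\le a_c\langle h,T_{n,c}^{2g}h\rangle\le\langle h,S_nh\rangle\le\|S_n-\Pi_nS_n\Pi_n\|_{HS}.$$
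Hence
$$\limsup_n\|T_{n,c}-\Pi_nT_{n,c}\Pi_n\|\le2a_c^{-1/(2g)}\Big(\sum_{i>d}\lambda_i^2\Big)^{1/(4g)}.$$
The right side tends to $0$ as $d\to\infty$. Together with (5), this proves assertion 2. ∎

**Proof of the first half of Theorem 2.** Apply Proposition 6 to the constant sequence $W'$, obtaining functions $e_i'$. By Lemma 5 there is a moment map with $Je_i=e_i'$. Assertion 2 and the compactness of $T_c$ give $T_c'=JT_cJ^*$. ∎

## 4. Sufficiency of (D)

**(D) implies (U).** Let $e=(e_i)$ and $e'=(e_i')$ be as in the preceding proof. By (D), they have the same law $\mu$.

Let $\mathcal E$ be the $\sigma$-algebra generated by $e$, and let $\mathsf E$ be conditional expectation onto it. Since $H\subseteq L^2(\mathcal E)$, we have $\mathsf ET_c\mathsf E=T_c$. Thus $W_c$ and its conditional expectation onto $\mathcal E\otimes\mathcal E$ have the same integral over every rectangle, and so they agree a.e. Therefore
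$$W_c(x,y)=V_c(e(x),e(y))\quad\text{a.e.}$$
for a symmetric Borel function $V_c\in L^1(\mu\times\mu)$. In the same way, $W_c'(x,y)=V_c'(e'(x),e'(y))$ a.e.

For Borel sets $A,B$, the integrals of $V_c$ and of $V_c'$ over $A\times B$ both equal
$$\lim_{d\to\infty}\sum_{i,j\le d}\langle e_i,T_ce_j\rangle\int_Az_i\,d\mu(z)\int_Bz_j\,d\mu(z).$$
Hence $V_c=V_c'$ a.e. Both systems are pull-backs of $V=(V_c)$, which proves (U).

**The twin-free case.** For $x$ outside a null set, $W_c(x,\cdot)=V_c(e(x),e(\cdot))$ a.e. for every $c$. Two such points with the same image under $e$ are twins. So if both systems are almost twin-free, $e$ and $e'$ are injective outside null sets. On Lebesgue spaces, (F4) makes both maps isomorphisms mod $0$ onto the completion of $\mu$. Then $(e')^{-1}\circ e$ is the required isomorphism.

**(D) implies (C).** Take $e^n=(e_i^n)$ from Proposition 6. The laws of $e^n$ are tight in the product topology. By uniform integrability, every weak limit point has the mixed moments of $e$. By (D), $e^n$ converges in law to $e$.

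Fix $d$ and $\eta>0$, and use the subscript $\le d$ for the first $d$ coordinates. Choose finitely many disjoint sets $B_j\subseteq\mathbb R^d$ of diameter less than $\eta$, which are continuity sets for the law of $e_{\le d}$ and have total mass greater than $1-\eta$. For each $j$, place mass
$$\min\{\pi_n(e^n_{\le d}\in B_j),\ \pi(e_{\le d}\in B_j)\}$$
on the product of the two conditioned measures. Couple the remaining mass independently. For large $n$, the two vectors are within $\eta$ with probability greater than $1-\eta$.

Let $\eta\to0$ slowly. Since fourth moments are bounded, we obtain couplings under which $\|e_i^n-e_i\|_2\to0$ for all $i\le d$.

Pulling back a kernel preserves its operator norm. Under these couplings, the finite sum in assertion 2 differs by $o(1)$ in norm from $\sum_{i,j\le d}\langle e_i,T_ce_j\rangle e_i\otimes e_j$. The latter tends to $T_c$ as $d\to\infty$. Letting $d$ grow slowly with $n$, with a diagonal choice over the colours, proves (C). ∎

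## 5. Necessity of (D)

The first task is to show that $JT_cJ^*$ has a kernel in every $L^p$. Spectral expansions only guarantee convergence in $L^2$, so we apply $J$ to one variable at a time.

**Lemma 7.** Let $J$ be a moment map and $Y$ a probability space. Suppose that $K\in\mathbb L(\Omega\times Y)$ defines an operator $L^2(Y)\to L^2(\Omega)$ with range in $\mathcal R$. Then $JK$ has a kernel $K^J\in\mathbb L(\Omega'\times Y)$. Moreover, there are finite sums
$$K_m=\sum_Bh_B\otimes1_B,\qquad K_m^J=\sum_BJh_B\otimes1_B,\qquad h_B\in\mathcal R,$$
that converge in $\mathbb L$ to $K$ and $K^J$ respectively.

*Proof.* The function $K$ remains measurable when the $\sigma$-algebra of $Y$ is replaced by a suitable countably generated one. Take refining finite partitions that generate it. For each cell $B$ of positive measure $|B|$ in the $m$-th partition, put $h_B=K1_B/|B|\in\mathcal R$. Martingale convergence gives $K_m\to K$ in $\mathbb L$.

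For even $p$, apply the $L^p$ isometry $J$ for each fixed $y$. This gives $\|K_m^J-K_l^J\|_p=\|K_m-K_l\|_p$. So $K_m^J$ converges in $\mathbb L$. Its operator is $JK_m$, so the limit is the kernel of $JK$. ∎

**Proof of the second half of Theorem 2.** Applying Lemma 7 to $W_c$ gives a kernel $X_c\in\mathbb L(\Omega'\times\Omega)$ for $JT_c$. Its transpose $X_c^{\mathsf t}$ has operator $T_cJ^*$, whose range lies in $\mathcal R$. A second application gives a kernel $W_c^J\in\mathbb L(\Omega'\times\Omega')$ for $JT_cJ^*$. It can be taken symmetric because this operator is self-adjoint.

Let $F$ be a coloured loopless multigraph. For $A\subseteq V(F)$, define a mixed density $t_A$ by letting the vertices in $A$ range over $\Omega'$ and the others over $\Omega$. An edge of colour $c$ carries $W_c$, $X_c$ or $W_c^J$ according as zero, one or two of its ends lie in $A$.

Take $v\notin A$. With $x_v$ written as the first variable, each edge at $v$ carries a kernel $K\in\{W_c,X_c^{\mathsf t}\}$. Passing from $t_A$ to $t_{A\cup\{v\}}$ replaces each such $K$ by the kernel $K^J$ of Lemma 7.

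Replace these kernels by $K_m$ and $K_m^J$, and fix all variables other than $x_v$. The two integrals over $x_v$ then have the form $\int h_1\cdots h_k$ and $\int Jh_1\cdots Jh_k$, so they are equal. Hölder's inequality lets us pass to the limit in $m$. Thus $t_A=t_{A\cup\{v\}}$, and
$$t(F,W)=t_\varnothing=t_{V(F)}=t(F,W^J).\qquad∎$$

**Completion of the proof of Theorem 1.** Let $W$ be an $\mathbb L$-system for which (D) fails. Choose a moment map $J$ into $(\Omega',\pi')$ that is not law-preserving. The system $W^J$ could still be weakly isomorphic to $W$ through a symmetry, so we use mixtures.

For $0<t<1$, give $\Omega\sqcup\Omega'$ the measure $(1-t)\pi+t\pi'$. Define $J_th$ to be $h$ on $\Omega$ and $Jh$ on $\Omega'$. This is a moment map. By Theorem 2, $W^{(t)}=W^{J_t}$ has the same multigraph densities as $W$.

Take $a_c,S,e_i,\lambda_i$ from Step 1 for the constant sequence $W$, and keep these $a_c$ fixed. Define
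$$\Theta(W)=\iint\exp\Big(-\tfrac12\|S(x,\cdot)-S(y,\cdot)\|_2^2\Big)\,dx\,dy .$$
Use the same formula for any system for which (2) converges in Hilbert–Schmidt norm. The number $\Theta$ is unchanged by pull-backs, so it is invariant under weak isomorphism.

For $W^{(t)}$, the operator in (2) is $J_tSJ_t^*=\sum_i\lambda_i\,J_te_i\otimes J_te_i$. Let $\mu_0$ and $\mu_1$ be the laws on $\ell^2$ of $(\lambda_ie_i)_i$ and $(\lambda_iJe_i)_i$. By Lemma 5, $\sigma=\mu_1-\mu_0$ is nonzero. With $\mu_t=\mu_0+t\sigma$, we have
$$\Theta(W^{(t)})=\iint\exp\big(-\tfrac12\|u-v\|^2\big)\,d\mu_t(u)\,d\mu_t(v).$$
This is a polynomial in $t$ of degree at most two. Expanding $\exp\langle u,v\rangle$ over finitely supported multi-indices $\alpha$ shows that the coefficient of $t^2$ is
$$\sum_\alpha\frac1{\alpha!}\Big(\int u^\alpha\exp\big(-\tfrac12\|u\|^2\big)\,d\sigma(u)\Big)^2 .$$
The interchange of sum and integral is justified by $\sum_i|u_iv_i|\le\frac12(\|u\|^2+\|v\|^2)$.

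Suppose this coefficient were zero. Then every finite-dimensional marginal of $\exp(-\frac12\|u\|^2)\sigma$ would have an entire Fourier transform and vanishing moments. All these marginals would be zero, contradicting $\sigma\ne0$.

So $t\mapsto\Theta(W^{(t)})$ takes each value at most twice. This gives continuum many pairwise not weakly isomorphic systems, and (U) fails.

Finally, choose $t$ with $\Theta(W^{(t)})\ne\Theta(W)$. Suppose the constant sequence $W^{(t)}$ admitted couplings as in (C). Let $A$ and $B$ be the two pulled-back operators of one colour. Every term of
$$A^{2g}-B^{2g}=\sum_{j=0}^{2g-1}A^j(A-B)B^{2g-1-j}$$
contains $A^2$ or $B^2$, whose Hilbert–Schmidt norms do not depend on the coupling. Hence $\|A^{2g}-B^{2g}\|_{HS}\to0$. By dominated convergence in (2), the Hilbert–Schmidt distance between the two operators $S$ tends to $0$. The two values of $\Theta$ differ by at most twice this distance, a contradiction. So (C) fails too. ∎

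## 6. Proof of Theorem 3

Call a unital subalgebra $\Gamma\subseteq\mathbb L(\Omega)\times\mathbb L(\Omega')$ *balanced* if $\int f=\int f'$ for all $(f,f')\in\Gamma$. By Zorn's lemma, every balanced algebra lies in a maximal one. A maximal balanced algebra is closed, since its closure is balanced.

Call $(h,h')\in\Gamma$ *tame* if $(\varphi(h),\varphi(h'))\in\Gamma$ for every bounded Borel $\varphi$. If the pairs $(h_i,h_i')$ are all tame, then $(h_i)_i$ and $(h_i')_i$ have the same joint law, as one sees by integrating products of indicators.

**Lemma 8.** Let $\Gamma$ be a maximal balanced algebra, and let $(h,h')\in\Gamma$, where $h$ has a determinate law. Then:

- (i) $(h,h')$ is tame;
- (ii) every $(k,k')\in\Gamma$ with $|k|\le C|h|$ for some constant $C$ is tame.

*Proof.* (i) The functions $h,h'$ have the same moments, and hence the same law $\rho$. Given a bounded Borel $\varphi$, use (F2) to choose polynomials $q_m\to\varphi$ in $L^2(\rho)$. For $(f,f')\in\Gamma$, Cauchy–Schwarz gives
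$$\int f\varphi(h)=\lim_m\int fq_m(h)=\lim_m\int f'q_m(h')=\int f'\varphi(h').$$
So the span of all pairs $(f\varphi(h),f'\varphi(h'))$ is a balanced algebra containing $\Gamma$. By maximality it equals $\Gamma$.

(ii) By (i), the pair $(k_m,k_m')=(k1_{|h|\le m},\,k'1_{|h'|\le m})$ lies in $\Gamma$. The function $k_m$ is bounded, so its law is determinate, and the pair is tame by (i). For bounded Borel $\varphi$, the pairs $(\varphi(k_m),\varphi(k_m'))$ converge boundedly and pointwise to $(\varphi(k),\varphi(k'))$. The limit lies in $\Gamma$ because $\Gamma$ is closed. ∎

**Proof of Theorem 3.** First suppose that every colour satisfies (a) or (b). Let $J$ be a moment map. The pairs $(h,Jh)$ generate a balanced algebra. Extend it to a maximal one.

Take a coordinate family $(T_ch_j)$ with each $h_j$ bounded, so that
$$|T_ch_j|\le\|h_j\|_\infty\,\delta_c .$$
Under (a), the law of $T_ch_j$ is determinate by (F1), and Lemma 8(i) applies. Under (b), $\delta_c=T_c1$ belongs to $\mathcal R$, and Lemma 8(ii) applies. Thus every pair $(T_ch_j,JT_ch_j)$ is tame. By Lemma 5, $J$ is law-preserving, which proves (D).

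The explicit condition in (b) follows from (F1), since $\|\delta_c\|_n^n=t(K_{1,n},W_c)$.

Now let $W$ be an $\mathbb L$-system, and let $I_0$ be the set of colours satisfying (c). Suppose $W'$ has the same $\mathcal F_g$-densities as $W$. By Theorem 2, $W'$ is an $\mathbb L$-system with the same multigraph densities. For each $m$, the pairs
$$\big(W_c(x_u,x_v),\,W_c'(x_u',x_v')\big),\qquad 1\le u<v\le m,\quad c\in I,$$
therefore generate a balanced algebra over $\Omega^m$ and $(\Omega')^m$.

For $c\in I_0$, replace $W_c$ and $W_c'$ by $\arctan W_c$ and $\arctan W_c'$. By Lemma 8(i), the two new systems have equal densities. Every colour of the first now satisfies (a) or (b), so they are weakly isomorphic. Applying $\tan$ to the colours in $I_0$ shows that $W$ and $W'$ are weakly isomorphic. Thus (U) holds, and (D) follows from Theorem 1. ∎

## 7. Proof of Corollary 4

The map $\psi\mapsto\langle\psi,W\rangle$ is continuous and linear from $\Phi$ to $\mathbb L(\Omega^2)$. So neither $\mathcal R$ nor the property of having equal densities depends on the choice of $(\psi_c)$.

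Suppose (D) holds and $W'$ is a $Z$-graphon with the same $\mathcal F_g$-densities. Section 4 represents both associated systems as pull-backs of one system $V$. We check that $V$ comes from a $Z$-graphon.

The map $\iota:Z\to\mathbb R^I$, $\iota(z)=(\langle\psi_c,z\rangle)_c$, is injective. It is a homeomorphism on each weak-\* compact ball. Hence $\iota(Z)$ is Borel and $\iota^{-1}$ is weak-\* measurable. Since $V$ has the law of $\iota(W)$, it lies in $\iota(Z)$ a.e., and $\|\iota^{-1}V\|_Z$ has the law of $\|W\|_Z$. Thus $\iota^{-1}V$, set to $0$ where undefined, is the required $Z$-graphon. The twin-free statement follows from Theorem 1.

Next, $\delta_c\le\|\psi_c\|\Delta$ and $\|\Delta\|_{2n}\le\|W\|_{2n}$. The stated growth conditions therefore imply (a) for every colour.

For necessity, it suffices to show that every $W^J$ comes from a $Z$-graphon. If $Z$ is isomorphic to a Hilbert space, renorm it as one and let $(\psi_c)$ be an orthonormal basis. Equality of two-vertex multigraph densities and monotone convergence give
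$$\iint\Big(\sum_c(W_c^J)^2\Big)^m=\iint\Big(\sum_cW_c^2\Big)^m<\infty\qquad(m\ge1),$$
as required.

If $\dim\mathcal R<\infty$, then $W=\sum_{i,j}z_{ij}\,e_i\otimes e_j$, where $z_{ij}\in Z$ is the functional $\psi\mapsto\iint\langle\psi,W\rangle\,e_i\otimes e_j$. Then $W^J=\sum_{i,j}z_{ij}\,Je_i\otimes Je_j$ is a $Z$-graphon. ∎

## 8. Sharpness

Call a real graphon *indeterminate* if some real graphon that is not weakly isomorphic to it has the same densities.

**Proposition 9.**

1. Every indeterminate law on $\mathbb R$ is the law of the values of an indeterminate graphon.
2. Every indeterminate law supported on $[0,\infty)$ is the degree law of a nonnegative indeterminate graphon.
3. Let $0<b_1\le b_2\le\cdots$. If $\sum b_n^{-1}<\infty$, there is an indeterminate graphon with $\|W\|_n\le b_n$ for all $n$. If $\sum b_n^{-1/2}<\infty$, both it and its competitor can be chosen nonnegative.

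Thus (c) is the weakest sufficient condition on the law of the values, and (b) is the weakest on the degree law of a nonnegative graphon. The two growth conditions in Theorem 3 cannot be relaxed, even when imposed on $W$ itself.

*Proof.* 1. Given a law $\rho$, take $\Omega=\mathbb R\times[0,1]$ with the product of $\rho$ and Lebesgue measure. Define $W((\xi,s),(\xi',s'))$ to be $\xi$ if $s>s'$, to be $\xi'$ if $s<s'$, and to be $0$ if $s=s'$. The values of $W$ have law $\rho$.

Given the order of the $s$-coordinates, the integrand of $t(F,W)$ is a monomial in independent variables of law $\rho$. So the densities depend only on the moments of $\rho$. The law of the values, however, is invariant under weak isomorphism.

2. Use the rank-one construction from [6]. On $(\mathbb R,\rho)$ put $W(x,y)=xy/m$, where $m>0$ is the mean of $\rho$. The function $\int W(\cdot,y)\,d\rho(y)$ has law $\rho$, and the densities again depend only on the moments of $\rho$.

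3. We use the classical construction from the Denjoy–Carleman theorem. Write $\operatorname{sinc}x=(\sin x)/x$, choose $\beta>2+\sum b_j^{-1}$, and put
$$h(x)=\cos(\beta x)\,\operatorname{sinc}^2x\,\prod_{j\ge1}\operatorname{sinc}(x/b_j).$$
This is the characteristic function of the sum of a random sign times $\beta$ and an independent variable bounded by $2+\sum b_j^{-1}$. So the Fourier transform of $h$ vanishes near $0$. Also
$$|x^nh(x)|\le b_n^n\operatorname{sinc}^2x\qquad(n\ge1).$$
Hence $\int x^nh(x)\,dx=0$ for every $n\ge0$.

The normalized positive and negative parts of $h$ are therefore distinct symmetric laws with equal moments. A variable $\xi$ with either law satisfies $\|\xi\|_n\le Cb_n$, with $C$ independent of $n$. Divide by $C$ and apply part 1.

For the nonnegative case, apply this construction to $b_n'=b_{\lceil n/2\rceil}^{1/2}$ and pass to $\xi^2$. The two laws remain distinct because the original laws are symmetric. Moreover $\|\xi^2\|_n=\|\xi\|_{2n}^2\le b_n$. Part 1 now gives two nonnegative graphons. ∎
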